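\documentclass[aps,floats]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{Real-Space-RG for the drawups and drawdowns of switching processes:\\
exact solution and classification of the universality classes\\
for any number of internal states, with or without thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a particle on the line with finitely many internal states, whose forces, diffusion coefficients and switching rates depend on position, we solve the renormalization that removes the drawups and drawdowns smaller than $\Gamma$. Only diffusions and two-state run-and-tumble processes had been solved with space-dependent parameters (arXiv:2611.04853, arXiv:2611.18270). The main result is that, at every scale $\Gamma>0$, the renormalized trajectory is exactly that of a noiseless run-and-tumble process with $N$ states, where $N$ is the order of the backward equation. Its rates obey a nonlinear matrix RG-flow that becomes a translation, by $\pm\Gamma/2$, of the two blocks of a scale matrix. This yields the joint law of all extrema and durations, and the steady densities of extrema. The universality classes of minimal models are in one-to-one correspondence with pairs of moving affine subspaces, taken up to affine maps. For minimal, analytic or fully diffusive models, the statistics at a single scale determine those at all finer scales. Closed forms are given for a space-dependent three-state model, which violates detailed balance at every scale despite a vanishing current, and for the run-and-tumble particle with thermal noise. The solution of the RG-flow extends to active Brownian particles with thermal noise.
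\end{abstract}

\maketitle

\section{Introduction}

Removing the smallest drawups and drawdowns of a random path is the elementary step of Fisher's Strong-Disorder RG for the random Ising chain \cite{fisher} and of its application to Sinai diffusion \cite{sinai} (see the review \cite{review}). The same step defines the $h$-extrema of probability theory \cite{neveu,faggionato}, and it has been used to compute the extreme value statistics of several other processes \cite{toy,schehr}.

Monthus recently solved this RG for arbitrary one-dimensional diffusions \cite{M1}, and then for two-state run-and-tumble processes with space-dependent velocities and rates \cite{M2}. In \cite{M2}, two scale functions $s_\pm(x)$ determine all the renormalized statistics, and the extension to other active processes is left open. Both solutions use the fact that the particle can reach a new maximum in only one internal state. This is lost as soon as one adds thermal noise to a run-and-tumble particle, or a second speed. The positions of the extrema are then in general not a Markov chain.

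The aim here is to treat any finite number of diffusive, ballistic or resting states, with space-dependent parameters. The three results are the following.

(i) The RG closes on noiseless $N$-state run-and-tumble processes, and it acts on their scale matrix by a translation (Eqs.~\ref{Adef}, \ref{joint} and \ref{flow}).

(ii) The steady densities of extrema are explicit in terms of $N$ constants that do not depend on $\Gamma$ (Eqs.~\ref{flux} and \ref{dens}).

(iii) For minimal models, the universality classes are characterized by a necessary and sufficient condition, and one scale determines the class (Section \ref{sec_class}).

The case $N=2$ of (i) and (ii) contains the solutions of \cite{M1,M2} for diffusions and run-and-tumble processes, while (iii) gives the converse of their universality statements.

Several ingredients have earlier sources. The description of $h$-extrema through a two-sided reflection is discussed by Schertzer \cite{schertzer}, and the Brownian case of (i) is due to Neveu and Pitman \cite{neveu}. The closest work with several states concerns Markov-modulated Brownian motions with \emph{uniform} coefficients. Their scale matrices are known \cite{IP}. For their reflection in a strip, the law at inverse local times and the steady overflow rates were obtained in \cite{rogers,DIKM,ivanovs}, and these correspond to (i) and (ii) for uniform coefficients at a fixed $\Gamma$. First drawdowns of Markov processes are studied in \cite{lehoczky,LLZ}, and algorithms for the rainflow cycles of switching Markov chains are given in \cite{johannesson}. To our knowledge, the solution with space-dependent coefficients, its translation structure in $\Gamma$, and the classification are new.

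Section \ref{sec_model} introduces the model and its scale matrix. The bond probabilities and their RG-flows are derived in Section \ref{sec_bond}, and the densities of extrema in Section \ref{sec_dens}. Section \ref{sec_class} contains the classification, Section \ref{sec_ex} two examples, and Section \ref{sec_concl} the conclusion. Appendix \ref{app_time} includes the durations, and Appendix \ref{app_abp} treats active Brownian particles.

\section{Switching process with forces $F_\sigma(x)$, diffusion coefficients $D_\sigma(x)$ and rates $\gamma_{\sigma\sigma'}(x)$}
\label{sec_model}

The position $x(t)\in\,]-\infty,+\infty[$ obeys the Ito equation
\begin{equation}
dx(t)=F_{\sigma(t)}(x(t))\,dt+\sqrt{2D_{\sigma(t)}(x(t))}\,dB(t),
\end{equation}
while the internal state takes finitely many values and jumps from $\sigma$ to $\sigma'$ with rate $\gamma_{\sigma\sigma'}(x)\ge0$. The coefficients are smooth, and the particle does not reach infinity in finite time. Each state is of one of four types, the same for all $x$:
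\begin{itemize}
\item diffusive: $D_\sigma>0$, with $F_\sigma$ arbitrary;
\item right-moving: $D_\sigma=0$ and $F_\sigma>0$;
\item left-moving: $D_\sigma=0$ and $F_\sigma<0$;
\item resting: $D_\sigma=F_\sigma=0$.
\end{itemize}
At each $x$, every resting state is assumed to lead to some non-resting state through switches of positive rates.

Let $\Sigma_+$ be the set of diffusive or right-moving states, and $\Sigma_-$ the set of diffusive or left-moving states. We denote their sizes by $N_\pm\ge1$ and set
\begin{equation}
N=N_++N_- ,
\end{equation}
so that each diffusive state is counted twice. A column of ones is written $\one$.

\subsection{The scale points $s_\sigma(x)\in\mathbb R^{N-1}$ annihilated by the adjoint generator ${\cal L}^\dagger$}

The backward equation reads
\begin{equation}
0=({\cal L}^\dagger u)_\sigma\equiv D_\sigma u_\sigma''+F_\sigma u_\sigma'+\sum_{\sigma'}\gamma_{\sigma\sigma'}\,(u_{\sigma'}-u_\sigma).
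\label{back}
\end{equation}
The resting components can be eliminated algebraically. What remains is a regular linear system, of order two for each diffusive state and of order one for each ballistic state. Its solutions thus form a space of dimension $N$.

Choose a basis whose first element is the constant $1$. The values of this basis at $(x,\sigma)$ form a row $(1,s_\sigma(x))$, which defines the \emph{scale point} $s_\sigma(x)\in\mathbb R^{N-1}$. Another choice of basis applies an invertible affine map to all scale points. We denote by $U_\pm(x)$ the $N_\pm\times N$ matrix with rows $(1,s_\sigma(x))$ for $\sigma\in\Sigma_\pm$.

\subsection{The scale matrix $S(a,b)$ and the exit probabilities from $[a,b]$}

For $a<b$, define the $N\times N$ scale matrix
\begin{equation}
S(a,b)=\begin{pmatrix}U_+(b)\\U_-(a)\end{pmatrix}.
\label{Sdef}
\end{equation}
The particle leaves $]a,b[$ in finite time, since by compactness it has a probability bounded below to do so in each unit of time. The hitting time of a level is predictable, so it is almost surely not a switching time. Hence the state belongs to $\Sigma_+$ at an exit through $b$, and to $\Sigma_-$ at an exit through $a$.

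Let $E^\pm_{[a,b]}(x,\sigma)$ be the rows containing the probabilities of these $N_\pm$ exits. Optional stopping applied to the solutions of Eq.~\ref{back} gives
\begin{equation}
(1,s_\sigma(x))=\big(E^+_{[a,b]}(x,\sigma),\,E^-_{[a,b]}(x,\sigma)\big)\,S(a,b).
\label{exit}
\end{equation}
A null vector of $S(a,b)$ would therefore give a solution of Eq.~\ref{back} vanishing on $]a,b[$, hence everywhere. So $S(a,b)$ is \emph{always invertible}, and Eq.~\ref{exit} determines the exit probabilities.

\subsection{The conserved row vector $c$ of a steady state}

Let $P_\sigma(x)$ be a steady density. It may be normalized on the line. Alternatively, the coefficients and $P_\sigma$ may be periodic, in which case events are counted modulo the period. For a solution $u$ of Eq.~\ref{back}, define
\begin{equation}
c(u)=\sum_\sigma\Big(\big[F_\sigma P_\sigma-(D_\sigma P_\sigma)'\big]u_\sigma+D_\sigma P_\sigma u_\sigma'\Big).
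\label{cdef}
\end{equation}
Its derivative is $\sum_\sigma[P_\sigma({\cal L}^\dagger u)_\sigma-u_\sigma({\cal L}P)_\sigma]=0$, where ${\cal L}$ is the forward generator, so $c(u)$ does not depend on $x$. The $N$ basis solutions give a constant row vector $c$, whose first component is the steady current.

\section{Bond probabilities at scale $\Gamma$}
\label{sec_bond}

\subsection{The window of width $\Gamma$ dragged by the particle}

Consider a window with centre $y$ and edges
\begin{equation}
a=y-\frac\Gamma2,\qquad b=y+\frac\Gamma2 .
\end{equation}
Quantities attached to it will be written as functions of $(a,b)$, or of $y$ at fixed $\Gamma$.

During an ascending phase, $b$ is the running maximum of the particle, and the phase ends when the particle touches $a$. During a descending phase, $a$ is the running minimum, and the phase ends when the particle touches $b$. The values $x_1,x_2,\dots$ of the running extremum at the ends of the successive phases are the extrema at scale $\Gamma$. This sequence is finite if some phase never ends.

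We start an ascending phase at $x_0$, with a distribution $\alpha$ (a row vector) on $\Sigma_+$. The centre then starts at $y_0=x_0-\Gamma/2$, and it turns at
\begin{equation}
y_k=x_k-\frac\Gamma2\ \ \text{for maxima},\qquad y_k=x_k+\frac\Gamma2\ \ \text{for minima}.
\end{equation}
The internal state of the window is the sign of the phase, together with the state in which the particle reached its current record. It takes $N$ values.

\subsection{Direct computation: the window is a noiseless $N$-state run-and-tumble particle}

Let $\eta$ be the diagonal matrix equal to $+1$ on the first $N_+$ indices and to $-1$ on the others, and define
\begin{equation}
A=\begin{pmatrix}A_{++}&A_{+-}\\A_{-+}&A_{--}\end{pmatrix}
=-\eta\,(\partial_yS)\,S^{-1}
=\begin{pmatrix}-U_+'(y+\frac\Gamma2)\\[2pt] U_-'(y-\frac\Gamma2)\end{pmatrix}
\begin{pmatrix}U_+(y+\frac\Gamma2)\\[2pt] U_-(y-\frac\Gamma2)\end{pmatrix}^{-1}.
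\label{Adef}
\end{equation}
The main result is the following.

\emph{For every $\Gamma>0$, the centre of the window, with the distance it has travelled as a clock, is a run-and-tumble process with velocities $\eta$ and with rate matrix $A(y)$.}

Explicitly, introduce the propagators
\begin{equation}
\partial_{y'}\Phi_\pm(y,y')=\pm\,\Phi_\pm(y,y')\,A_{\pm\pm}(y'),\qquad \Phi_\pm(y,y)=I .
\label{Phi}
\end{equation}
Then the density for the first $k$ extrema to exist and to take the values $x_1,\dots,x_k$ is
\begin{equation}
f_\Gamma(x_1,\dots,x_k)=\alpha\,\Phi_+(y_0,y_1)A_{+-}(y_1)\,\Phi_-(y_1,y_2)A_{-+}(y_2)\cdots\one ,
\label{joint}
\end{equation}
with $k$ pairs of factors, on the domain $y_0\le y_1\ge y_2\le\cdots$.

\subsubsection{Proof for one ascending phase}

We use a martingale built on the running maximum, in the spirit of Az\'ema and Yor \cite{AY}. Let the phase start at $y_0$ in a state of $\Sigma_+$. Let $\theta$ be its end, and let $T_y$ be the first time the particle reaches $y+\Gamma/2$. The unknown matrices are
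\begin{align}
\Phi_{\sigma\sigma'}(y)&={\rm Prob}_\sigma\big[T_y<\theta,\ \sigma(T_y)=\sigma'\big],\nonumber\\
K_{\sigma\sigma'}(dy)&={\rm Prob}_\sigma\big[\theta<\infty,\ y(\theta)\in dy,\ \sigma(\theta)=\sigma'\big].
\end{align}
As in Section \ref{sec_model}, the state is in $\Sigma_+$ at time $T_y$ and in $\Sigma_-$ at time $\theta$.

Take smooth test columns $\varphi_\pm(y)\in\mathbb R^{N_\pm}$, stack them into $\varphi(y)$, and set
\begin{equation}
w(y;x,\sigma)=(1,s_\sigma(x))\,S^{-1}(y)\,\varphi(y).
\end{equation}
At fixed $y$, this is the solution of Eq.~\ref{back} equal to $\varphi_+$ at the right edge and to $\varphi_-$ at the left edge. Since $y(t)$ is continuous and nondecreasing, the Ito formula shows that
\begin{equation}
w\big(y(t);x(t),\sigma(t)\big)-\int_0^t\partial_yw\;dy(t')
\label{mart}
\end{equation}
is a martingale up to the time $\min(\theta,T_{y_1})$, for any $y_1>y_0$. This time is finite and the martingale is bounded, because the particle stays in a compact interval.

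The centre moves only when the particle is at the right edge. There, differentiating $U_+(y+\frac\Gamma2)S^{-1}\varphi=\varphi_+$ gives
\begin{equation}
\partial_yw=\varphi_+'-U_+'(b)\,S^{-1}\varphi=\varphi_+'+A_{++}\varphi_++A_{+-}\varphi_- .
\end{equation}
Optional stopping and the change of variables $t'=T_y$ in the integral yield
\begin{equation}
\Phi(y_1)\varphi_+(y_1)+\int_{[y_0,y_1[}K(dy)\,\varphi_-(y)
=\varphi_+(y_0)+\int_{y_0}^{y_1}dy\,\Phi(y)\big[\varphi_+'+A_{++}\varphi_++A_{+-}\varphi_-\big](y).
\label{key}
\end{equation}
The choice $\varphi_-=0$ with a constant $\varphi_+$ is the integral form of Eq.~\ref{Phi}. The choice $\varphi_+=0$ then identifies $K$:
\begin{equation}
\Phi(y)=\Phi_+(y_0,y),\qquad K(dy)=\Phi_+(y_0,y)\,A_{+-}(y)\,dy .
\label{PhiK}
\end{equation}

\subsubsection{Concatenation of the phases}

Descending phases follow by reflection. At the times $T_y$ and $\theta$, the particle sits on an edge of the window, so the state of the window determines the state of the particle. The strong Markov property at these times shows that the window is a Markov process, and it gives Eq.~\ref{joint}. Expanding Eq.~\ref{PhiK} to first order in $y-y_0$ identifies its rates with the off-diagonal elements of $A$, which are therefore nonnegative. Finally $A\one=0$, because the first column of $S$ is constant. This completes the proof.

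In particular, the extrema form a Markov chain once each is marked by the state in which it is reached. In terms of the reversal rates $R^+=A_{+-}\one$ and $R^-=A_{-+}\one$, an ascending bond from a minimum $(x_-,\sigma_-)$ to a maximum $(x_+,\sigma_+)$ has the probability
\begin{equation}
P_\Gamma^+(x_+,\sigma_+|x_-,\sigma_-)=\big[A_{-+}(y_-)\,\Phi_+(y_-,y_+)\big]_{\sigma_-\sigma_+}\frac{R^+_{\sigma_+}(y_+)}{R^-_{\sigma_-}(y_-)},
\label{bond}
\end{equation}
where $y_\pm=x_\pm\mp\Gamma/2$ and $y_+\ge y_-$. Exchanging the signs gives the descending bonds.

For $N=2$, Eq.~\ref{Adef} reduces to $R^+=s_+'(b)/[s_+(b)-s_-(a)]$ and $R^-=s_-'(a)/[s_+(b)-s_-(a)]$. These are the rates of \cite{M2}, and of \cite{M1} when $s_+=s_-$.

\subsection{RG-flows of the rate matrix and their linearization}

Eqs.~\ref{Sdef} and \ref{Adef} imply
\begin{equation}
(\partial_bS)S^{-1}=-\begin{pmatrix}A_{++}&A_{+-}\\0&0\end{pmatrix},\qquad
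(\partial_aS)S^{-1}=\begin{pmatrix}0&0\\A_{-+}&A_{--}\end{pmatrix}.
\label{lax}
\end{equation}
Differentiating the upper rows of Eq.~\ref{Adef} with respect to $a$, and the lower rows with respect to $b$, one obtains
\begin{align}
\partial_aA_{++}&=-A_{+-}A_{-+}, & \partial_aA_{+-}&=-A_{+-}A_{--},\nonumber\\
\partial_bA_{--}&=A_{-+}A_{+-}, & \partial_bA_{-+}&=A_{-+}A_{++}.
\label{liouville}
\end{align}
These are equations of nonabelian Liouville type, whose integrability is classical \cite{RS,EGR}. Since $\partial_y=\partial_a+\partial_b$ and $\partial_\Gamma=\frac12(\partial_b-\partial_a)$, they form the closed RG-flow
\begin{equation}
\partial_\Gamma A=\frac\eta2\,\partial_yA+\begin{pmatrix}0&A_{+-}\\A_{-+}&0\end{pmatrix}A .
\label{flow}
\end{equation}
For $N=2$ this is the pair of flows for $R^\pm$ written in \cite{M1,M2}.

The relation $\eta\,\partial_yS+AS=0$ says that $S$ solves the backward equation of the window. So the renormalized model has the scale points $s_\sigma(y+\frac\Gamma2)$ for its right-moving states and $s_\sigma(y-\frac\Gamma2)$ for its left-moving states. In these variables, \emph{the nonlinear flow of Eq.~\ref{flow} is a translation}.

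For uniform coefficients, one has $U_\pm(x)=U_\pm(0)e^{x\Lambda}$ for some matrix $\Lambda$, so that $\eta A=-S\Lambda S^{-1}$. The whole spectrum of $\eta A$ is then independent of $\Gamma$. For $N=2$, this reduces to the conservation of $R^+-R^-$, which is Fisher's distance from criticality \cite{fisher}.

\section{Steady densities $n_\Gamma^\pm$ of maxima and minima}
\label{sec_dens}

\subsection{Fluxes of the window in terms of the conserved vector $c$}

Let $J^+_\sigma(a,b)$ be the steady number per unit time of crossings from $a$ to $b$ that end in the state $\sigma\in\Sigma_+$. Let $J^-_\sigma(a,b)$ count the crossings from $b$ to $a$ in the same way. These crossings end exactly when the centre of the window passes through $y$, so the rows $J^\pm$ are its upward and downward fluxes. We now show that
\begin{equation}
(J^+,-J^-)=c\;S^{-1}(a,b),
\label{flux}
\end{equation}
with the vector $c$ of Eq.~\ref{cdef}, which is the same at all scales.

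Let $\chi(x)$ be a smooth step from $0$ to $1$, with $\chi'$ supported inside $]a,b[$. Let $\rho(t)$ be $1$ if the last of the two levels visited is $b$, and $0$ if it is $a$. For a solution $u$ of Eq.~\ref{back}, consider
\begin{equation}
Z(t)=\big[\chi(x(t))-\rho(t)\big]\,u_{\sigma(t)}(x(t)).
\end{equation}
It vanishes when the particle is outside $[a,b]$, so it is bounded and its mean rate of change is zero. In the periodic case, one sums $Z$ over all the translates of $(a,b,\chi,u)$.

Between the jumps of $\rho$, the drift of $Z$ is ${\cal L}^\dagger(\chi u)$. After one integration by parts, its steady average is
\begin{equation}
\int dx\sum_\sigma P_\sigma\big[F_\sigma\chi'u_\sigma+D_\sigma(\chi''u_\sigma+2\chi'u_\sigma')\big]=\int dx\,\chi'(x)\,c(u)=c(u).
\end{equation}
At the end of an upward crossing $Z$ jumps by $-u_\sigma(b)$, and at the end of a downward crossing it jumps by $+u_\sigma(a)$. The balance therefore reads
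\begin{equation}
c(u)=\sum_{\sigma\in\Sigma_+}J^+_\sigma u_\sigma(b)-\sum_{\sigma\in\Sigma_-}J^-_\sigma u_\sigma(a),
\label{balance}
\end{equation}
and its application to the $N$ basis solutions is Eq.~\ref{flux}.

\subsection{Explicit densities of extrema}

The density of extrema, per unit time and per unit height, is the flux multiplied by the reversal rate per unit length:
\begin{equation}
n_\Gamma^+(b)=J^+A_{+-}\one=-\partial_b{\cal J}(a,b),\qquad
n_\Gamma^-(a)=J^-A_{-+}\one=\partial_a{\cal J}(a,b),
\label{dens}
\end{equation}
evaluated at $b-a=\Gamma$, where
\begin{equation}
{\cal J}(a,b)=J^+\one=c\,S^{-1}(a,b)\begin{pmatrix}\one\\0\end{pmatrix}.
\end{equation}
The derivative forms follow from Eqs.~\ref{lax} and \ref{flux}, which give $\partial_bJ^+=J^+A_{++}$ and $\partial_aJ^+=J^-A_{-+}$. They agree with the relation between rainflow counts and interval crossings \cite{rychlik}, while ${\cal J}$ is a reactive flux in the sense of \cite{TPT}.

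For $N=2$ and $c=(J_*,C)$, one finds ${\cal J}=[C-J_*s_-(a)]/[s_+(b)-s_-(a)]$, and Eq.~\ref{dens} returns the densities of \cite{M2}.

\section{Classification of the universality classes}
\label{sec_class}

\subsection{Statement in terms of the two scale flats ${\cal F}_\pm(x)$}

Consider two models started at the same point $x_0$, the second being denoted by tildes. They are \emph{equivalent at scale $\Gamma$} if their sequences of extrema $(x_1,x_2,\dots)$ have the same law. Neither the times nor the internal states are observed, and the numbers of states may differ.

Let ${\cal F}_\pm(x)$ be the affine subspace of $\mathbb R^{N-1}$ spanned by the points $s_\sigma(x)$ with $\sigma\in\Sigma_\pm$. These two \emph{scale flats} have dimensions $N_\pm-1$, because $S$ is invertible. The initial condition defines the point $s_0=\sum_\sigma\alpha_\sigma s_\sigma(x_0)$.

To exclude redundant states, cut the product of Eq.~\ref{joint} at a point $y$ of a phase of sign $\pm$. The left factor is a row $\ell$, called a \emph{past} at $(y,\pm)$. The right factor is a column $r$, called a \emph{future}, and the column $\one$ also counts as a future. The model is \emph{minimal at scale $\Gamma$} if, at each $(y,\pm)$, the pasts span $\mathbb R^{N_\pm}$ and so do the futures.

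The classification consists of three statements.

{\bf (A)} \emph{If an invertible affine map sends ${\cal F}_\pm(x)$ onto $\tilde{\cal F}_\pm(x)$ for all $x$, and sends $s_0$ to $\tilde s_0$, then the two models are equivalent at all scales.}

{\bf (B)} \emph{Conversely, if the two models are equivalent at one scale and are both minimal at that scale, then $\tilde N_\pm=N_\pm$ and such a map exists.}

{\bf (C)} \emph{Without minimality, equivalence at one scale still implies equivalence at all scales, provided that both models have analytic coefficients, or that all the states of both models are diffusive.}

For $N=2$ with positive rates, minimality is automatic and the flats are the points $s_\pm(x)$. The ratios $\gamma_\pm/v_\pm=s_\pm'/(s_+-s_-)$, shown to be sufficient in \cite{M2}, are thus also necessary, and they can be recovered from any single scale. For $N>2$, the individual scale points are not invariants, since they may slide inside their flats.

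\subsection{Proof of (A)}

A change of basis leaves $A$ unchanged, so we may assume that the flats and the initial points coincide. Then $\tilde U_\pm(x)=G_\pm(x)U_\pm(x)$, with smooth invertible matrices $G_\pm$. The first column gives $G_\pm\one=\one$, and the initial point gives $\alpha=\tilde\alpha\,G_+(x_0)$.

At any scale, let $G(y)$ be the block-diagonal matrix with blocks $G_+(b)$ and $G_-(a)$. Then $\tilde S=GS$, and Eq.~\ref{Adef} yields
\begin{equation}
\tilde A=GAG^{-1}-\eta\,(\partial_yG)\,G^{-1}.
\label{gauge}
\end{equation}
Equivalently, with the blocks now written as functions of $y$,
\begin{equation}
\tilde\Phi_\pm(y,y')\,G_\pm(y')=G_\pm(y)\,\Phi_\pm(y,y'),\qquad \tilde A_{\pm\mp}\,G_\mp=G_\pm\,A_{\pm\mp}.
\label{gauge2}
\end{equation}
All the matrices $G_\pm$ then cancel in Eq.~\ref{joint}, so that $\tilde f_\Gamma=f_\Gamma$.

\subsection{Proof of (B)}

The first step is the usual uniqueness argument for minimal hidden Markov representations \cite{IAK,VWD}. The product $\ell r$ of a past and a future is determined by the law of the extrema. Indeed it is a density $f_\Gamma$, except for $r=\one$, where it is the density for the given past to occur and for the current phase to reach $y$. By continuity, this includes phases of zero length.

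The two models thus give two factorizations $\ell r=\tilde\ell\tilde r$ of the same kernel, and both have full rank by minimality. Hence $\tilde N_\pm=N_\pm$, and there are unique invertible matrices $G_\pm(y)$ such that $\ell=\tilde\ell\,G_\pm$ and $\tilde r=G_\pm r$ for all pasts and futures. In particular $G_\pm\one=\one$ and $\alpha=\tilde\alpha\,G_+(y_0)$.

A past multiplied by a propagator or by a reversal block is again a past. Since the pasts span, this gives Eq.~\ref{gauge2}. It follows that $G$ is smooth and satisfies Eq.~\ref{gauge}. So $GS$ and $\tilde S$ solve the same linear differential equation in $y$, and
\begin{equation}
G(y)\,S(y)=\tilde S(y)\,M
\end{equation}
for a constant invertible matrix $M$. Both $GS$ and $\tilde S$ have the first column $\one$, so right multiplication by $M$ preserves the first entry of a row. It is therefore an affine map of $\mathbb R^{N-1}$.

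When $y$ runs over the line, so does each edge of the window. Hence $U_\pm(x)$ and $\tilde U_\pm(x)M$ have the same row space for \emph{all} $x$, which identifies the flats. Finally $\alpha U_+(x_0)=\tilde\alpha\,\tilde U_+(x_0)M$ identifies the initial points.

\subsection{Proof of (C)}

\subsubsection{Analytic coefficients}

The matrices $U_\pm$ are analytic, and $S$ is invertible for all $\Gamma>0$. So the right-hand side of Eq.~\ref{joint} is analytic in $(\Gamma,x_1,\dots,x_k)$ on the connected domain $]0,+\infty[\,\times\mathbb R^k$. The extrema at a larger scale are a function of the extrema at a smaller scale. Equivalence at one scale thus gives $f_\Gamma=\tilde f_\Gamma$ at all larger scales, that is on a nonempty open set. Analytic continuation extends the equality to all $\Gamma>0$.

\subsubsection{Diffusive states}

Join the two models into one block-diagonal system with the initial row $(\alpha,-\tilde\alpha)$. Equivalence at a scale means that all the pasts of this system satisfy $\ell\one=0$. Assume this at scale $\Gamma$, and let $L_\pm$ be the spans of the pasts at $(y,\pm)$. We attach $L_+$ to the right edge $b$ and $L_-$ to the left edge $a$.

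The reversal blocks are square and invertible. Indeed, $A_{+-}\varphi_-=0$ means that the solution of Eq.~\ref{back} with $u(b)=0$ and $u(a)=\varphi_-$ also has $u'(b)=0$, so that it vanishes. The same holds for $A_{-+}$. Propagators and reversals are thus injective maps between the spaces $L_\pm$, and they connect any of these spaces to any other. So all these spaces have the same dimension $d$, and they depend smoothly on the position.

Define the $d$-dimensional spaces $V_+(b)=L_+(b)U_+(b)$ and $V_-(a)=L_-(a)U_-(a)$. For a past $\ell$ propagated upward, Eq.~\ref{Adef} gives
\begin{equation}
\partial_y(\ell\,U_+)=-\ell A_{+-}U_-\in V_- ,
\end{equation}
and the symmetric relation holds downward. The space $V=V_+(y+\frac\Gamma2)\oplus V_-(y-\frac\Gamma2)$ thus has a smooth basis whose derivatives lie in $V$. Hence $V$ does not depend on $y$.

Now take \emph{any} $a<b$. The subspaces $V_+(b)$ and $V_-(a)$ of $V$ are independent, because $S(a,b)$ is invertible. Counting dimensions gives $V=V_+(b)\oplus V_-(a)$. For any smooth $\ell(b)\in L_+(b)$, the derivative
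\begin{equation}
\frac{d}{db}(\ell\,U_+)=\big(\ell'-\ell A_{++}(a,b)\big)\,U_+(b)-\ell A_{+-}(a,b)\,U_-(a)
\end{equation}
lies in $V$. Uniqueness of the decomposition then gives $\ell'-\ell A_{++}\in L_+(b)$ and $\ell A_{+-}\in L_-(a)$.

Together with the symmetric relations, this shows that the spaces $L_\pm$ are stable under the propagators and reversals of \emph{every} scale. They contain the initial row, so they contain the pasts of every scale. All these pasts therefore satisfy $\ell\one=0$, which proves (C).

\subsubsection{Some hypothesis is necessary}

Take unit speeds, two right-moving states $1$ and $3$, and a left-moving state $2$, and start at $x_0=0$ in state $1$. Let the only nonzero rates be $\gamma_{12}$, supported in $[2,3]$, and $\gamma_{23}$, supported in $[0,1]$. For $\Gamma>3$, a reversal in $[0,1]$ erases the maximum, so the law of the extrema depends on $\gamma_{23}$ only through its integral. For $\Gamma<1$, the position of the minimum reveals the whole function $\gamma_{23}(x)$. So (C) fails for general smooth coefficients.

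\section{Explicit examples with $N=3$ and $N=4$}
\label{sec_ex}

\subsection{Three-state cycle with an arbitrary space-dependent persistence length}

States $1$ and $2$ move right and state $3$ moves left, with speeds $v_\sigma(x)>0$. The only switches are $1\to2\to3\to1$, with
\begin{equation}
\frac{\gamma_{12}}{v_1}=\frac{\gamma_{23}}{v_2}=\frac{2\gamma_{31}}{v_3}=k(x)>0 .
\end{equation}
In terms of $\xi=\int_0^xk$, the scale points move in the plane as
\begin{equation}
s_1=\big(\xi+2,\ 4e^{3\xi/2}\big),\qquad s_2=\big(\xi+1,\ -2e^{3\xi/2}\big),\qquad s_3=\big(\xi,\ e^{3\xi/2}\big).
\end{equation}
With the notations
\begin{equation}
z=\int_a^bk(x)\,dx,\qquad \epsilon=e^{-3z/2},\qquad \tau=6z+8+\epsilon,
\end{equation}
Eq.~\ref{Adef} gives the renormalized rates $A_{12}=k(b)$, $A_{13}=0$, and
\begin{align}
A_{21}&=k(b)\,\frac{3z+1-\epsilon}{\tau}, & A_{23}&=k(b)\,\frac9\tau,\nonumber\\
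A_{31}&=k(a)\,\frac{4+(5+3z)\epsilon}{2\tau}, & A_{32}&=k(a)\,\frac{8-(8+3z)\epsilon}{2\tau}.
\end{align}
Maxima occur only in state $2$ and minima only in state $3$, so here their positions alone are a Markov chain. For constant $k$, this is an exact solution of Fisher's flow with a non-exponential initial condition.

This model is minimal at every scale. For descending phases this is clear, since $N_-=1$. For ascending phases, the futures $\one$ and $A_{+-}\one$ are independent. The pasts include the rows $A_{-+}(y')\Phi_+(y',y)$ with $y'\le y$. If these were all parallel, $\partial_yA_{-+}-A_{-+}A_{++}$ would be parallel to $A_{-+}$. Differentiating $U_-'=A_{-+}U_++A_{--}U_-$ would then make $U_-''$ a combination of $U_-$ and $U_-'$, whereas the curve $s_3(x)$ has nonzero curvature. By (B), no diffusion and no two-state process with positive rates reproduces the extrema of this model, at any scale.

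The steady state $v_1P_1=v_2P_2=j/2$, $v_3P_3=j$ carries no current. It applies to periodic coefficients, and also on the line when $\xi(\pm\infty)=\pm\infty$ and the $1/v_\sigma$ are integrable. It has $c=(0,\frac32j,0)$, so Eqs.~\ref{flux} and \ref{dens} give
\begin{equation}
J^-={\cal J}=\frac{9j}\tau,\qquad J^+=\frac{\cal J}6\,(2+\epsilon,\ 4-\epsilon),\qquad
\frac{n^+_\Gamma(b)}{k(b)}=\frac{n^-_\Gamma(a)}{k(a)}=\frac{27j\,(4-\epsilon)}{2\tau^2}.
\end{equation}
The densities of descending and of ascending bonds of length exactly $\Gamma$ between $a$ and $b$ differ by
\begin{equation}
J^+A_{+-}A_{-+}\one-J^-A_{-+}A_{+-}\one=\frac{81\,j\,k(a)\,k(b)\,\epsilon}{4\tau^2}>0 .
\end{equation}
For two states, a vanishing current implies detailed balance for the renormalized bonds \cite{M2}. With three states, this implication can fail at every scale.

\subsection{Run-and-tumble particle with thermal noise}

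Take $\sigma=\pm1$, with $F_\sigma=\sigma v$, $D_\sigma=D>0$ and a uniform switching rate $\gamma$, as in \cite{malakar}. Here $N=4$. With
\begin{equation}
\lambda=\frac v{2\gamma},\qquad \mu=\frac{\sqrt{v^2+2\gamma D}}D,\qquad \beta=\frac{D\mu}v,
\end{equation}
a basis of solutions of Eq.~\ref{back} is
\begin{equation}
1,\qquad \cosh\mu x-\sigma\beta\sinh\mu x,\qquad x+\sigma\lambda,\qquad \sinh\mu x-\sigma\beta\cosh\mu x .
\end{equation}
The first two are even under $(x,\sigma)\to(-x,-\sigma)$, and the last two are odd. For the unit density $P_\pm=1/2$, one finds $c=(0,0,D+v\lambda,0)$.

Centre the window at the origin and set $h=\Gamma/2$. By symmetry $J^-_\sigma=J^+_{-\sigma}$, and Eq.~\ref{balance} for the two odd solutions reads
\begin{equation}
{\cal J}h+\lambda\,(J^+_+-J^+_-)=\frac{D+v\lambda}2,\qquad {\cal J}\sinh\mu h=\beta\,(J^+_+-J^+_-)\cosh\mu h .
\end{equation}
Solving for ${\cal J}$ and using Eq.~\ref{dens} gives
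\begin{equation}
n^\pm_\Gamma=(D+v\lambda)\;\frac{1+\dfrac{v\lambda}{D\cosh^2(\mu\Gamma/2)}}{\Big[\Gamma+\dfrac{2\lambda}\beta\tanh\dfrac{\mu\Gamma}2\Big]^2}.
\end{equation}
This density crosses over from $D/\Gamma^2$ at small scales to $(D+v\lambda)/(\Gamma+2\lambda/\beta)^2$ at large scales. The limit $D\to0$ at fixed $\Gamma$ is the result of \cite{M2}, proportional to $(\Gamma+v/\gamma)^{-2}$.

For the bond lengths, represent a column $u_\sigma=f+\sigma g$ by its components $(f,g)$. The even and odd solutions at the right edge form the matrices
\begin{equation}
Q_e=\begin{pmatrix}1&\cosh\mu h\\0&-\beta\sinh\mu h\end{pmatrix},\qquad
Q_o=\begin{pmatrix}h&\sinh\mu h\\\lambda&-\beta\cosh\mu h\end{pmatrix}.
\end{equation}
Adding Eq.~\ref{Adef} over the two symmetry sectors eliminates $A_{+-}$ and gives
\begin{equation}
A_{++}=-\frac12\big[(\partial_hQ_e)Q_e^{-1}+(\partial_hQ_o)Q_o^{-1}\big].
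\end{equation}
Ascending phases begin with the flux $J^-A_{-+}$, which equals $-J^+A_{++}$ because $\partial_yJ^+=0$. A steady bond is therefore longer than $\Gamma+\zeta$ with the probability
\begin{equation}
-\frac{\cal J}{n^+_\Gamma}\ \Big(1,\ \frac{\tanh\mu h}\beta\Big)\,A_{++}\,e^{\zeta A_{++}}\begin{pmatrix}1\\0\end{pmatrix},
\end{equation}
so that the single exponential of \cite{M2} is replaced by a combination of two.

\section{Conclusion}
\label{sec_concl}

The RG on drawups and drawdowns has been solved for switching processes with finitely many diffusive, ballistic or resting states and with space-dependent parameters. At any scale $\Gamma>0$, the renormalized trajectory is a noiseless $N$-state run-and-tumble trajectory, whose scale matrix is the original one with its two blocks translated in opposite directions. The two scale functions of \cite{M2} become two moving flats, which are complete invariants for minimal models. A translation can be undone, and accordingly the RG never merges two distinct classes at a finite scale, whether the models are minimal, analytic or fully diffusive.

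Two situations are not covered: noiseless states whose velocity changes sign with the position, and noiseless processes with a continuous internal variable. For the thermal active Brownian particle of Appendix \ref{app_abp}, the RG is reduced to a Dirichlet problem that we have not solved in closed form, and no classification is claimed.

\appendix

\section{Laplace transforms with respect to the durations of the bonds}
\label{app_time}

For $p>0$, replace Eq.~\ref{back} by ${\cal L}^\dagger u=pu$. Any basis of its $N$ solutions defines $S^{[p]}$, $A^{[p]}$ and $\Phi^{[p]}_\pm$ as in the main text. Optional stopping with the factor $e^{-pt}$ shows that $S^{[p]}$ is invertible. The flow of Eq.~\ref{flow} holds for each $p$, since it relies only on the form of Eq.~\ref{Sdef}.

With the same factor in Eq.~\ref{mart}, Eq.~\ref{PhiK} becomes
\begin{align}
{\mathbb E}_\sigma\big[e^{-pT_y};\ T_y<\theta,\ \sigma(T_y)=\sigma'\big]&=\big[\Phi^{[p]}_+(y_0,y)\big]_{\sigma\sigma'},\nonumber\\
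{\mathbb E}_\sigma\big[e^{-p\theta};\ y(\theta)\in dy,\ \sigma(\theta)=\sigma'\big]&=\big[\Phi^{[p]}_+(y_0,y)A^{[p]}_{+-}(y)\big]_{\sigma\sigma'}\,dy .
\end{align}
The maximum is reached at the time $T=T_{y(\theta)}$, and the remaining time $\theta-T$ belongs to the next bond. To separate the two, take a grid of levels and let $\bar y$ be the last grid point below $y(\theta)$. By the strong Markov property at the grid levels, the weight $e^{-pT_{\bar y}-q(\theta-T_{\bar y})}$ has the density $\Phi^{[p]}_+(y_0,\bar y)\,\Phi^{[q]}_+(\bar y,y)\,A^{[q]}_{+-}(y)$.

When the mesh goes to zero, $T_{\bar y}$ tends to $T$ because the trajectory is continuous. Dominated convergence gives
\begin{equation}
{\mathbb E}_\sigma\big[e^{-pT-q(\theta-T)};\ y(\theta)\in dy,\ \sigma(\theta)=\sigma'\big]=\big[\Phi^{[p]}_+(y_0,y)\,A^{[q]}_{+-}(y)\big]_{\sigma\sigma'}\,dy .
\end{equation}
Let $t_i$ be the time from $x_{i-1}$ to $x_i$. The joint density of $(x_1,\dots,x_k)$ weighted by $e^{-\sum_ip_it_i}$ is then
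\begin{equation}
\alpha\,\Phi_+^{[p_1]}(y_0,y_1)\ A_{+-}^{[p_2]}(y_1)\,\Phi_-^{[p_2]}(y_1,y_2)\ A_{-+}^{[p_3]}(y_2)\,\Phi_+^{[p_3]}(y_2,y_3)\cdots\one ,
\end{equation}
where the last reversal block is taken at $p=0$. For one bond, this amounts to replacing $A_{-+}\Phi_+$ by $A^{[p]}_{-+}\Phi^{[p]}_+$ in Eq.~\ref{bond}, with $R^\pm$ unchanged.

\section{Active Brownian particle with thermal noise in a space-dependent environment}
\label{app_abp}

Let the internal state be an orientation ${\bf e}$ on the unit sphere in any dimension $d\ge2$, with
\begin{equation}
{\cal L}^\dagger=D(x)\,\partial_x^2+\big[F(x)+v(x)\,e_1\big]\partial_x+D_r(x)\,\Delta_{\bf e}.
\end{equation}
The coefficients are smooth, with $D>0$ and $D_r>0$, and there is no explosion. This operator is elliptic. For smooth functions $\varphi_\pm$ on the sphere, the problem
\begin{equation}
{\cal L}^\dagger w=0\ \text{ for }a<x<b,\qquad w(b,\cdot)=\varphi_+,\qquad w(a,\cdot)=\varphi_-
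\end{equation}
thus has a unique solution, which is smooth in $(x,{\bf e},a,b)$. The matrix $A$ is replaced by minus the Dirichlet-to-Neumann operator:
\begin{equation}
A_{++}\varphi_++A_{+-}\varphi_-=-\partial_xw(b,\cdot),\qquad A_{-+}\varphi_++A_{--}\varphi_-=\partial_xw(a,\cdot).
\end{equation}

\subsection{Law of the extrema}

The derivation of Eq.~\ref{key} uses only the boundary values of $w$ and the equation ${\cal L}^\dagger w=0$ inside the window. It therefore holds for all smooth test functions, and $\varphi_+=0$ again gives $K(dy)=\Phi(y)A_{+-}(y)dy$.

To identify $\Phi$, we use two standard facts \cite{taylor}. First, $-A_{++}$ is a pseudodifferential operator of order one with a positive principal symbol, and it depends smoothly on $y$. Second, for such an operator, the equation $\varphi_+'+A_{++}\varphi_+=0$ has a smooth solution for $y\le y_1$, for any smooth final condition $\varphi_+(y_1)$.

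Inserting this solution into Eq.~\ref{key} with $\varphi_-=0$ gives $\Phi(y_1)\varphi_+(y_1)=\varphi_+(y_0)$. So $\Phi$ is the propagator generated by $A_{++}$, and Eq.~\ref{joint} holds as a product of operators.

\subsection{RG-flows and densities of extrema}

At fixed $\varphi_\pm$, the function $\partial_aw$ solves the same Dirichlet problem, with the data $0$ at $b$ and $-\partial_xw(a,\cdot)$ at $a$. Taking its derivative at $b$ gives
\begin{equation}
\partial_a\big(A_{++}\varphi_++A_{+-}\varphi_-\big)=-A_{+-}\big(A_{-+}\varphi_++A_{--}\varphi_-\big).
\end{equation}
This is the first line of Eq.~\ref{liouville}, and the second line follows by reflection. So the RG-flow of Eq.~\ref{flow} holds for these operators.

The proof of Eq.~\ref{balance} needs $u$ only on $[a,b]$. It thus gives $c(w)=J^+\varphi_+-J^-\varphi_-$, with sums replaced by integrals over the sphere. Let $E_{[a,b]}$ be the total probability to exit through $b$, which corresponds to the data $(\varphi_+,\varphi_-)=(1,0)$. Then $\partial_bE_{[a,b]}$ has the data $(A_{++}1,0)$ and $\partial_aE_{[a,b]}$ has the data $(0,-A_{-+}1)$. Consequently
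\begin{equation}
n^+_\Gamma(b)=-\partial_b\,c\big(E_{[a,b]}\big),\qquad n^-_\Gamma(a)=\partial_a\,c\big(E_{[a,b]}\big)\qquad\text{at }b-a=\Gamma .
\end{equation}

\end{document}
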